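\documentclass[letterpaper,onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{{\rm E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{The Approximate Capacity Region of Open-Loop Multi-Antenna Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Shannon limits of single-hop ad hoc networks with $N$ antennas per node and fast Rayleigh fading which is known only to the receivers. The links have comparable lengths and are otherwise placed arbitrarily in the plane. Codes, decoders, power control and centralized scheduling are unrestricted. We determine the capacity region to within a constant factor and a constant gap per link and antenna. The constants depend only on the path loss exponent, and the gap is not needed when the link density is bounded. The approximating region is an explicit polymatroid, in which every dyadic square between the link length and a noise-limited size carries $N$ nats. If the code designer knows the receiver positions only to a fixed fraction of the link length, then the capacity per unit area of a Poisson network is $O(N)$ uniformly in the power and the density, and slotted ALOHA with zero forcing receivers attains a constant fraction of it. The converse rests on a new inequality between fading receivers, whose error term does not grow with the power or with the number of transmitters.
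\end{abstract}

\begin{IEEEkeywords}
Ad hoc networks, capacity region, interference channels, medium access control, multiple antennas, open-loop transmission.
\end{IEEEkeywords}

\section{Introduction}

Multiple antennas allow a wireless node to carry parallel data streams and to suppress interference. In an ad hoc network it is desirable to obtain these benefits in ``open-loop'' form, without channel state information (CSI) at the transmitters, since the channels are numerous and change quickly. A basic problem is to find how much information such a network can carry.

Most work on this problem fixes a transmission scheme and evaluates it on a Poisson point process (PPP) of nodes \cite{weber05}. With suitable linear receivers, the throughput per unit area grows linearly in the number of antennas \cite{jindal11,vaze12}. Louie, McKay and Collings \cite{louie11} obtained linear growth for open-loop spatial multiplexing with slotted ALOHA medium access control (MAC). They asked whether faster growth is possible, and how ALOHA compares with a centrally coordinated MAC. Their answers concern two particular receivers and one particular single-antenna coordinated protocol. Later work treated successive cancellation \cite{zhang14}, and the optimal decoding of Gaussian point-to-point codes and related code classes \cite{baccelli11}. These results, like the bounds of Gupta and Kumar \cite{gupta00}, restrict the codes or the decoders.

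Such restrictions can be costly. If the transmitters know the fading, then ergodic interference alignment gives each of $K$ single-antenna links about half of its interference-free rate, however the links are placed \cite{nazer12}. A converse for open-loop networks must therefore exploit the lack of transmitter CSI. The degrees of freedom are known to collapse without it \cite{huang12,vaze12b}. The aligned image sets method of Davoodi and Jafar \cite{davoodi16} extends this to finite precision CSI, and gives generalized degrees of freedom bounds for large networks \cite{chan20}. However, that method loses a term of order $\log\log{\rm SNR}$ each time two receivers are compared, so its bounds leave open whether the rate per link of a large network is bounded in the signal-to-noise ratio (SNR). Treating interference as noise is optimal to within a power-independent gap under the conditions of \cite{geng15}, but these fail for every fixed placement at high SNR. Saturation at high SNR is proved in \cite{lozano13,villacres25} for receivers which do not know the fading.

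In this paper, we approximate the entire capacity region of an open-loop network with perfect receiver CSI. The result holds for any number of links, any number of antennas, any SNR of at least $0$~dB, and any placement of links of comparable length. The constants depend only on the path loss exponent. For example, $K$ links on a square lattice whose spacing equals the link length have sum capacity
\begin{align}
\Theta\big(N(K+\log {\rm SNR})\big) , \label{eq:lattice}
\end{align}
uniformly in $N$, $K$ and the SNR.

The main step is an inequality for a pair of receivers. We show that a receiver with extra antennas learns as much about any message as a second receiver with comparable path gains, up to an additive term which is independent of the power. We apply this inequality along a hierarchy of virtual receivers. The matching scheme combines scheduling, power control and successive cancellation in nested zones.

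Finally, we return to Poisson networks and to the two questions of \cite{louie11}. When receiver positions are known with finite precision, no open-loop scheme scales faster than linearly in $N$, and centralized coordination with arbitrary codes gains at most a constant factor over slotted ALOHA with zero forcing (ZF) receivers. Note that \cite{louie11} studies outage for a fixed fading realization, whereas our results concern coding over many independent realizations.

\section{System Model}\label{sec:model}

We consider $K$ transmitter-receiver pairs, or links, in $\mathbb{R}^2$. Link $j$ has a transmitter at $a_j$ and a receiver with nominal position $b_j$. The link lengths agree to within a factor of two, and we choose the unit of distance so that $1\le |a_j-b_j|\le 2$. The true position $\tilde b_j$ of the receiver satisfies $|\tilde b_j-b_j|\le\delta$, where $0\le\delta\le 1/8$, and does not coincide with a transmitter. The case $\delta=0$ corresponds to exact knowledge of all positions.

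Every node has $N$ antennas. At time $t$, receiver $j$ observes
\begin{align}
\mathbf{y}_j(t)=\sum_{i=1}^K |a_i-\tilde b_j|^{-\alpha/2}\,\mathbf{H}_{ji}(t)\,\mathbf{x}_i(t)+\mathbf{z}_j(t) \label{eq:channel}
\end{align}
where $\alpha>2$ is the path loss exponent. The entries of the $N\times N$ fading matrices $\mathbf{H}_{ji}(t)$ and of the noise vectors $\mathbf{z}_j(t)$ are $\mathcal{CN}(0,1)$, and are independent across all indices, including time. Each transmitter has average power at most $\rho\ge1$, so that $\rho$ is the SNR at unit distance.

Rates are in nats. The symbols $c$ and $C$ denote positive constants which depend only on $\alpha$, and which may change from line to line.

\subsection{Open-Loop Schemes}

The links carry independent uniform messages $W_1,\ldots,W_K$ over $n$ channel uses. The signal of transmitter $j$ is any function of $W_j$ and of a random variable shared by all nodes, which is independent of the messages, fading and noise. The power is averaged over time, the message and the shared variable. The encoders may be designed jointly, using all the positions $a_i$ and $b_i$. This includes ALOHA, centralized scheduling, power control, space time coding, rate splitting and lattice coding. Each receiver knows the true positions and all of its incoming fading matrices, and may use any decoder. There is no feedback or relaying.

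\subsection{Performance Measures}

A rate vector $(R_1,\ldots,R_K)$ is achievable if there is a sequence of encoders with these rates for which, for every admissible choice of the true positions, all error probabilities can be made to vanish. The \emph{capacity region} $\cC_\delta$ is the closure of the set of achievable vectors. It is convex by time sharing.

A \emph{square of order $k$} is a set $[u2^k,(u+1)2^k)\times[v2^k,(v+1)2^k)$ with $u,v\in\mathbb{Z}$. Link $j$ lies in a square if $b_j$ does. Let $\nu$ be the largest number of links in a square of order $0$. For a set $S$ of links, let $\cN_k(S)$ be the number of squares of order $k$ which contain a link of $S$. Note that $\cN_k(S)$ is nonincreasing in $k$. We define
\begin{align}
f_\rho(S)=\sum_{k=0}^{\lfloor\log_2\rho\rfloor}\cN_k(S) \label{eq:f}
\end{align}
and
\begin{align}
\cP(\rho)=\Big\{\mathbf{R}\in[0,\infty)^K:\ \sum_{j\in S}R_j\le N f_\rho(S)\ \text{for all } S\Big\} . \label{eq:P}
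\end{align}
The function $f_\rho$ counts the squares met by $S$. It is therefore nondecreasing and submodular, and $\cP(\rho)$ is a polymatroid.

\section{Comparison of Fading Receivers: General Analysis}\label{sec:compare}

In this section, we present the inequality on which the converse is based. It is convenient to write the physical receivers, and the virtual receivers introduced later, in one general form.

Let $\cX$ be a finite input alphabet and let $\phi:\cX\to\mathbb{C}^D$ be any map. A \emph{fading channel} with $N'$ antennas maps the input $X$ to the output
\begin{align}
V=(\mathbf{H},\mathbf{y}), \qquad \mathbf{y}=\mathbf{H}\phi(X)+\mathbf{z} \label{eq:general}
\end{align}
where $\mathbf{H}\in\mathbb{C}^{N'\times D}$ and $\mathbf{z}\in\mathbb{C}^{N'}$ have independent $\mathcal{CN}(0,1)$ entries, drawn afresh at each use. We call
\begin{align}
\psi(x,x')=1+\|\phi(x)-\phi(x')\|^2 \label{eq:kernel}
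\end{align}
the \emph{kernel} of the channel.

\begin{theorem}\label{thm:compare}
Consider two fading channels on the same alphabet, with $N_1$ and $N_2$ antennas and kernels $\psi_1$ and $\psi_2$. Suppose that, for some real numbers $0<s<N_2$ and $\Delta\ge0$,
\begin{align}
\big|N_1\log\psi_1(x,x')-s\log\psi_2(x,x')\big|\le\Delta \qquad\text{for all } x,x'\in\cX. \label{eq:hyp}
\end{align}
Let a finitely valued $W$ and an input sequence of length $n$ have any joint distribution, independent of the fading and noise. Then the output sequences $\mathbf{V}_1$ and $\mathbf{V}_2$ satisfy
\begin{align}
\frac1n I(W;\mathbf{V}_1)\le\frac1n I(W;\mathbf{V}_2)+N_1+2N_2+2\Delta+3\log\frac{2N_2}{N_2-s}\,. \label{eq:compare}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:compare}.
\end{IEEEproof}

As an example, take two receivers of the form (\ref{eq:channel}) with $N$ and $2N$ antennas. Suppose that their path gains from each transmitter agree to within a factor $\Lambda\ge 1$. Then (\ref{eq:hyp}) holds with $s=N$ and $\Delta=N\log\Lambda$, and the additive term in (\ref{eq:compare}) is $5N+2N\log\Lambda+3\log4$. From \emph{Theorem \ref{thm:compare}}, we observe the following:
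\begin{itemize}
\item The additive term does not depend on the power, the number of transmitters or the codes. The price of this uniformity is the strict inequality $s<N_2$.
\item The surplus $N_2-s$ may be a small fraction of an antenna, and its cost is only logarithmic. This allows us to apply the theorem any number of times in succession without exceeding $2N$ antennas.
\end{itemize}

The proof draws on several known ideas. Bounding an entropy from below through the pairwise alignment of inputs is the central step of \cite{davoodi16}. The potentials we use, and the growth condition on the mass of balls, come from the theory of random projections of measures \cite{mattila95,falconer97}. Non-integer exponents are realized there by fractional Brownian motion \cite{khoshnevisan08}, which suggested our virtual receivers. We combine these ideas with an auxiliary random ball around the input, built from the optimality conditions of a rate-distortion problem \cite{blahut72}. The second receiver nearly determines this ball, and within it the two receivers can be compared directly.

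\section{Capacity Region}\label{sec:region}

In this section, we bound $\cC_\delta$ from both sides in terms of the polymatroid (\ref{eq:P}).

\subsection{Outer Bound}

\begin{theorem}\label{thm:outer}
For every placement, every $\mathbf{R}\in\cC_\delta$ and every set $S$ of links,
\begin{align}
\sum_{j\in S}R_j\le CN\big(f_\rho(S)+|S|\big). \label{eq:outerA}
\end{align}
If $\delta>0$, then also
\begin{align}
\sum_{j\in S}R_j\le C\delta^{-2}N f_{\nu\rho}(S). \label{eq:outerB}
\end{align}
If, in addition, the links in each square of order $0$ must share a total power $\rho$, then $f_{\nu\rho}$ may be replaced by $f_\rho$ in (\ref{eq:outerB}).
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:outer}.
\end{IEEEproof}

The proof places a virtual receiver in each occupied square of order $0,1,3,7,\ldots$. By \emph{Theorem \ref{thm:compare}}, each virtual receiver learns nearly all that the receivers below it learn about their own messages. The power constraint is used only at the top of the hierarchy.

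\subsection{Inner Bound}

\begin{theorem}\label{thm:inner}
For every placement, $c\,\cP(\rho)\subseteq\cC_\delta$. This is achieved with Gaussian codebooks and successive cancellation, and with at most one link active at a time in each square of order $0$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:inner}.
\end{IEEEproof}

The difficulty here is that links with very different target rates must be served together, since giving each range of rates its own time slot would lose a factor which grows with $\rho$. Our scheme surrounds each high-rate link with a zone. Lower-rate links inside the zone reduce their power, and decode and cancel the high-rate signal. Links outside the zone treat that signal as noise.

\subsection{Comparison}

Combining the two bounds gives our main result.

\begin{corollary}\label{cor:main}
For all $K$, $N$ and $\rho\ge1$, and every placement,
\begin{align}
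c\,\cP(\rho)\ \subseteq\ \cC_\delta\ \subseteq\ C\,\cP(\rho)+[0,CN]^K . \label{eq:main}
\end{align}
Moreover, $\cC_\delta\subseteq C\nu\,\cP(\rho)$. If $\delta>0$, and either $\nu\le\rho$ or the power is shared as in \emph{Theorem \ref{thm:outer}}, then $\cC_\delta\subseteq C\delta^{-2}\,\cP(\rho)$.
\end{corollary}
\begin{IEEEproof}
Applying (\ref{eq:outerA}) to $\{j\in S:R_j>CN\}$ shows that the vector with entries $\max(R_j-CN,0)$ lies in $C\cP(\rho)$. With \emph{Theorem \ref{thm:inner}}, this gives (\ref{eq:main}). The other claims follow from $|S|\le\nu\,\cN_0(S)\le \nu f_\rho(S)$, and from $f_{\nu\rho}\le2f_\rho$ for $\nu\le\rho$.
\end{IEEEproof}

These results have the following interpretation:
\begin{itemize}
\item Up to constants, each square of order at most $\log_2\rho$ is a resource worth $N$ nats, which may be divided freely among the links inside it.
\item For a $\sqrt K\times\sqrt K$ lattice of links with spacing $d\ge1$, we have $\nu=1$, and the sum capacity is $\Theta\big(NK\log(1+\min(d,\rho))+N\log\rho\big)$. The case $d=1$ is (\ref{eq:lattice}). Thus, beyond a point, extra power adds a single term $N\log\rho$ to the whole network.
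\item Both sides of (\ref{eq:main}) are proportional to $N$. Antennas scale the approximating region without changing its shape.
\end{itemize}

\section{Network Throughput of Slotted ALOHA and of Optimal Coordinated Access}\label{sec:poisson}

We now let the nominal receiver positions form a PPP of intensity $\lambda$. Each transmitter is at unit distance from its receiver, in an independent uniform direction, so that the transmitters also form a PPP of intensity $\lambda$. Let $\Sigma_J$ be the largest sum rate in $\cC_\delta$ for the network formed by the links in $[0,2^J)^2$. The best throughput per unit area, over all codes and all forms of coordination, is
\begin{align}
{\rm T}_\delta=\limsup_{J\to\infty}4^{-J}\,\E[\Sigma_J].
\end{align}

We compare this with spatial multiplexing under slotted ALOHA, as in \cite{louie11}. Each link is active with probability $\min(1,1/\lambda)$. An active link sends $M=\lceil N/2\rceil$ independently coded streams at a common rate, and its receiver separates them by ZF and treats all other links as noise. Let ${\rm T}_{\rm ALOHA}$ be the successfully delivered rate per unit area, optimized over the common stream rate.

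\begin{theorem}\label{thm:poisson}
Let $F=\min(\lambda,1)\log\big(2+\min(\rho,1/\lambda)\big)$. For all $N$, $\lambda>0$ and $\rho\ge1$,
\begin{align}
cNF\ \le\ {\rm T}_{\rm ALOHA}\ \le\ {\rm T}_\delta\ \le\ C\min\big(\delta^{-2},1+\lambda\big)\,NF . \label{eq:poisson}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:poisson}.
\end{IEEEproof}

From (\ref{eq:poisson}), we draw the following conclusions:
\begin{itemize}
\item At every density the throughput is bounded as $\rho\to\infty$, even with exact positions and perfect receiver CSI. Saturation is thus a property of the open-loop channel, and is not caused by treating interference as noise.
\item For any fixed $\delta>0$, the throughput is also bounded as $\lambda\to\infty$. For links of length $r$ and $\lambda r^2\ge1$, it is $\Theta(N/r^2)$. The linear scaling of \cite{louie11,jindal11} therefore cannot be improved in this model, even if the density grows with $N$.
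\item For any fixed $\delta>0$, the gain of the best coordinated scheme over slotted ALOHA is bounded uniformly in $N$, $\lambda$ and $\rho$.
\end{itemize}

\section{Conclusion}

We have approximated the capacity region of open-loop multi-antenna ad hoc networks by a polymatroid which counts occupied squares, with constants that depend only on the path loss exponent. The analysis suggests two design guidelines:
\begin{itemize}
\item For the total throughput of a Poisson network with positions known to finite precision, slotted ALOHA with spatial multiplexing and ZF receivers is optimal up to a constant factor.
\item For arbitrary placements and unequal rate demands, scheduling, power control and successive cancellation suffice to the accuracy of (\ref{eq:main}). Structured codes are not needed.
\end{itemize}

Our constants are large, and we have not tried to optimize them. We have not determined whether the additive term in (\ref{eq:main}) can be replaced by a bound such as (\ref{eq:outerB}) when positions are known exactly and $\nu$ is unbounded. Quasi-static fading and widely differing link lengths are also not covered.

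\appendices

\section{Proof of Theorem \ref{thm:compare}}\label{app:compare}

We begin with three lemmas. The first is the standard lower bound for a mismatched decoding metric.

\begin{lemma}\label{lem:metric}
Let $A$ be finitely valued, and let $g(a,b)>0$ be such that $\log g(a,B)$ is integrable for each $a$. Then
\begin{align}
I(A;B)\ge \E\log g(A,B)-\E\log\sum_a\Pr(A=a)\,g(a,B).
\end{align}
\end{lemma}
\begin{IEEEproof}
The difference of the two sides is the mean relative entropy between the law of $A$ given $B$ and the law proportional to $\Pr(A=a)g(a,B)$.
\end{IEEEproof}

\begin{lemma}\label{lem:moment}
If $\zeta\ge0$ satisfies $\Pr(\zeta\le v)\le v^\tau$ for all $v\ge0$, and $0<s<\tau$, then $\E[\zeta^{-s}]\le\tau/(\tau-s)$.
\end{lemma}
\begin{IEEEproof}
We have $\E[\zeta^{-s}]\le\int_0^\infty\min(1,v^{-\tau/s})\,{\rm d}v=\tau/(\tau-s)$.
\end{IEEEproof}

\begin{lemma}\label{lem:ball}
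Let $X$ have a strictly positive law $p$ on $\cX$, let $\psi$ be a kernel, and let $\tau>0$. There exist a function $Z:\cX\to(0,\infty)$ and a finitely valued random pair $U=(x_0,\sigma)\in\cX\times[1,\infty)$, jointly distributed with $X$, such that the measure $\mu(x)=p(x)/Z(x)$ satisfies
\begin{align}
&\mu\{x:\psi(x,x')\le v\}\le v^\tau \qquad\text{for all } x'\in\cX,\ v\ge0, \label{eq:frostman}\\
&\Pr\big(X=x\mid U=(x_0,\sigma)\big)=\sigma^{-\tau}\mu(x)\,\mathbf{1}\{\psi(x,x_0)\le\sigma\}. \label{eq:posterior}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\mathcal{U}$ be the finite set of pairs $u=(x_0,\sigma)$ in which $x_0\in\cX$ and $\sigma$ is a value taken by $\psi$. Put $k(x,u)=\sigma^{-\tau}\mathbf{1}\{\psi(x,x_0)\le\sigma\}$. Choose a law $q$ on $\mathcal{U}$ which maximizes $\sum_xp(x)\log Z(x)$, where $Z(x)=\sum_uq(u)k(x,u)$. A maximizer exists by compactness. It has $Z>0$, because the objective is finite for uniform $q$.

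Differentiating the objective in the direction of a point mass gives
\begin{align}
\sum_x\mu(x)k(x,u)\le1\qquad\text{for all } u\in\mathcal{U}. \label{eq:kkt}
\end{align}
This is (\ref{eq:frostman}) when $v$ is a value of $\psi$. For other $v\ge1$ we round down to such a value, and for $v<1$ the set is empty. The average of the left side of (\ref{eq:kkt}) under $q$ equals one, so equality holds whenever $q(u)>0$. Hence the joint law $q(u)\mu(x)k(x,u)$ has marginals $p$ and $q$, and satisfies (\ref{eq:posterior}).
\end{IEEEproof}

We first prove the theorem for $n=1$. Restrict $\cX$ to the support of $X$, and set
\begin{align}
\psi=\psi_2,\qquad \tau=\frac{s+N_2}{2},\qquad \ell=\log\frac{2N_2}{N_2-s}\,.
\end{align}
Generate $U$ from $X$ as in \emph{Lemma \ref{lem:ball}}, conditionally independently of $W$ and independently of the fading and noise. Write $V_i=(\mathbf{H}_i,\mathbf{y}_i)$ for $i=1,2$. We repeatedly use the fact that, given $(W,X,U)$,
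\begin{align}
\mathbf{y}_i-\mathbf{H}_i\phi_i(x')\sim\mathcal{CN}\big(\mathbf{0},\psi_i(X,x')\mathbf{I}_{N_i}\big)\qquad\text{for each } x'\in\cX. \label{eq:gauss}
\end{align}

\subsection{The second receiver nearly determines the ball}

Apply \emph{Lemma \ref{lem:metric}} to $U$ and $V_2$, with
\begin{align}
g\big((x_0,\sigma),V_2\big)=\sigma^{-\tau}\exp\big(-\|\mathbf{y}_2-\mathbf{H}_2\phi_2(x_0)\|^2/\sigma\big).
\end{align}
Since $\psi(X,x_0)\le\sigma$ almost surely, (\ref{eq:gauss}) gives $\E\log g(U,V_2)\ge-\tau\E\log\sigma-N_2$. For a fixed pair $u=(x_0,\sigma)$, (\ref{eq:gauss}) and (\ref{eq:frostman}) give
\begin{align}
\E\left[\frac{g(u,V_2)}{Z(X)}\right]
&=\sigma^{-\tau}\sum_x\mu(x)\Big(1+\frac{\psi(x,x_0)}{\sigma}\Big)^{-N_2}\notag\\
&=\sigma^{-\tau}\int_0^\infty \frac{N_2\,\mu\{x:\psi(x,x_0)\le\sigma v\}}{(1+v)^{N_2+1}}\,{\rm d}v\notag\\
&\le\int_0^\infty\frac{N_2\,v^\tau}{(1+v)^{N_2+1}}\,{\rm d}v\le\frac{N_2}{N_2-\tau}=e^{\ell}.
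\end{align}
By Jensen's inequality, $\E\log\sum_u\Pr(U=u)g(u,V_2)\le\E\log Z(X)+\ell$. Also, (\ref{eq:posterior}) shows that $I(X;U)=-\tau\E\log\sigma-\E\log Z(X)$. Thus $I(U;V_2)\ge I(X;U)-N_2-\ell$. As $U$ is independent of $(W,V_2)$ given $X$, we obtain
\begin{align}
I(W;U|V_2)\le I(X;U|V_2)=I(X;U)-I(U;V_2)\le N_2+\ell. \label{eq:step1}
\end{align}

\subsection{An upper bound for the first receiver}

Let $p(x'|U,W)$ denote the conditional law of $X$, and define
\begin{align}
\Xi=\E\log\sum_{x'}p(x'|U,W)\left(\frac{\sigma}{\psi(X,x')}\right)^{s}.
\end{align}
By (\ref{eq:hyp}), $N_1\log\psi_1(X,x_0)\le s\log\sigma+\Delta$ almost surely. Applying the Gaussian maximum entropy bound to $\mathbf{y}_1-\mathbf{H}_1\phi_1(x_0)$, given $U$, therefore yields
\begin{align}
h(\mathbf{y}_1|\mathbf{H}_1,U)\le N_1\log(\pi e)+s\,\E\log\sigma+\Delta. \label{eq:hupper}
\end{align}
The density of $\mathbf{y}_1$ given $(\mathbf{H}_1,U,W)$, evaluated at $\mathbf{y}_1$, is
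\begin{align}
\pi^{-N_1}\sum_{x'}p(x'|U,W)\exp\big(-\|\mathbf{y}_1-\mathbf{H}_1\phi_1(x')\|^2\big).
\end{align}
By (\ref{eq:gauss}) and (\ref{eq:hyp}), its mean given $(W,X,U)$ is
\begin{align}
\pi^{-N_1}\sum_{x'}p(x'|U,W)\big(1+\psi_1(X,x')\big)^{-N_1}\le \pi^{-N_1}e^{\Delta}\sum_{x'}p(x'|U,W)\,\psi(X,x')^{-s}.
\end{align}
Jensen's inequality now gives $h(\mathbf{y}_1|\mathbf{H}_1,U,W)\ge N_1\log\pi+s\,\E\log\sigma-\Delta-\Xi$. Subtracting this from (\ref{eq:hupper}),
\begin{align}
I(W;V_1|U)\le\Xi+N_1+2\Delta. \label{eq:step2}
\end{align}

\subsection{A lower bound for the second receiver}

Conditionally on $U$, apply \emph{Lemma \ref{lem:metric}} to $W$ and $V_2$, with
\begin{align}
g(w,V_2)=\sum_{x'}p(x'|U,w)\left(\frac{N_2\,\sigma}{\|\mathbf{y}_2-\mathbf{H}_2\phi_2(x')\|^2}\right)^{s}
=\sum_{x'}p(x'|U,w)\left(\frac{\sigma}{\psi(X,x')}\right)^{s}\xi_{x'}^{-s}.
\end{align}
Here $\xi_{x'}=\|\mathbf{y}_2-\mathbf{H}_2\phi_2(x')\|^2/(N_2\psi(X,x'))$. Given $(W,X,U)$, each $\xi_{x'}$ is a gamma variable with shape $N_2$ and mean one. In particular, $\E\log\xi_{x'}\le0$. Concavity of the logarithm, with weights proportional to $p(x'|U,W)\psi(X,x')^{-s}$, then gives $\E\log g(W,V_2)\ge\Xi$.

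For the other term in \emph{Lemma \ref{lem:metric}}, note that
\begin{align}
\sum_w\Pr(W=w|U)\,g(w,V_2)=\sum_{x'}p(x'|U)\left(\frac{\sigma}{\psi(X,x')}\right)^{s}\xi_{x'}^{-s}. \label{eq:denominator}
\end{align}
We have $\Pr(\xi_{x'}\le v)\le(N_2v)^{N_2}/N_2!\le(ev)^{N_2}$. Hence \emph{Lemma \ref{lem:moment}}, applied to $e\xi_{x'}$, gives
\begin{align}
\E[\xi_{x'}^{-s}\mid W,X,U]\le \frac{e^sN_2}{N_2-s}\le e^{s+\ell}.
\end{align}
By (\ref{eq:frostman}) and (\ref{eq:posterior}), for every $x$ the law $p(\cdot|U)$ gives mass at most $v^\tau$ to $\{x':\psi(x,x')/\sigma\le v\}$. A second use of \emph{Lemma \ref{lem:moment}} gives
\begin{align}
\sum_{x'}p(x'|U)\left(\frac{\sigma}{\psi(x,x')}\right)^{s}\le\frac{\tau}{\tau-s}\le e^\ell .
\end{align}
The mean of (\ref{eq:denominator}) is thus at most $e^{s+2\ell}$, and by Jensen's inequality
\begin{align}
I(W;V_2|U)\ge\Xi-s-2\ell. \label{eq:step3}
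\end{align}

\subsection{Completion of the proof}

Combining (\ref{eq:step2}), (\ref{eq:step3}) and (\ref{eq:step1}),
\begin{align}
I(W;V_1)&\le I(W;U)+I(W;V_1|U)\notag\\
&\le I(W;U)+I(W;V_2|U)+N_1+2\Delta+s+2\ell\notag\\
&= I(W;V_2)+I(W;U|V_2)+N_1+2\Delta+s+2\ell\notag\\
&\le I(W;V_2)+N_1+2N_2+2\Delta+3\ell .
\end{align}
This is (\ref{eq:compare}) for $n=1$.

For general $n$ we use the telescoping identity of \cite{csiszar78}. Let
\begin{align}
O_t=\big(V_1(1),\ldots,V_1(t-1),V_2(t+1),\ldots,V_2(n)\big).
\end{align}
Replacing one output at a time,
\begin{align}
I(W;\mathbf{V}_1)-I(W;\mathbf{V}_2)=\sum_{t=1}^n\big[I(W;V_1(t)|O_t)-I(W;V_2(t)|O_t)\big].
\end{align}
The fading and noise at time $t$ are independent of $(W,X(t),O_t)$. The case $n=1$ therefore applies to each term, conditionally on $O_t$, and the result follows.

\section{Proof of Theorem \ref{thm:outer}}\label{app:outer}

The virtual receivers are supplied by the following lemma.

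\begin{lemma}\label{lem:power}
If $\psi$ is a kernel and $0<\theta<1$, then $\psi^\theta$ is a kernel.
\end{lemma}
\begin{IEEEproof}
By Schoenberg's theorem \cite{schoenberg38}, a symmetric function $d$ on $\cX\times\cX$ with zero diagonal is a squared Euclidean distance if and only if $\sum_{x,x'}w_xw_{x'}d(x,x')\le0$ for all real $w$ with $\sum_xw_x=0$. For $v>0$, the function $1-e^{-v(\psi-1)}$ has this property, because Gaussian kernels are positive semidefinite. Hence so does
\begin{align}
\psi^\theta-1=\frac{\theta}{\Gamma(1-\theta)}\int_0^\infty\big(1-e^{-v(\psi-1)}\big)e^{-v}v^{-1-\theta}\,{\rm d}v .
\end{align}
\end{IEEEproof}

\subsection{Reductions}

We may choose the true positions. If $\delta=0$, they are the nominal ones. If $\delta>0$, move each receiver to the nearest point of a square grid of spacing $\delta$, translated so as to avoid the transmitters.

Next, tile the plane with squares of side $1/8$. Classify link $j$ by the two integer indices, modulo $32$, of the tile containing $b_j$. For links $i$ and $j$ in the same class, either $|b_i-b_j|\le1/4$ or $|b_i-b_j|\ge31/8$. In both cases
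\begin{align}
|a_i-\tilde b_j|\ge1/2 . \label{eq:separated}
\end{align}
There are $1024$ classes, and the claimed bounds are nondecreasing in $S$. We may therefore assume that $S$ lies in one class. We reveal the messages outside $S$ to the receivers, which subtract the corresponding signals. From now on only the links in $S$ are present.

Partition $S$ into \emph{groups}, where two links are in the same group if they lie in the same square of order $0$ and have the same true receiver position. The number $G$ of groups satisfies
\begin{align}
G\le|S|, \qquad\text{and}\qquad G\le(\delta^{-1}+2)^2\cN_0(S)\le2\delta^{-2}\cN_0(S)\quad\text{if }\delta>0. \label{eq:groups}
\end{align}

Fix a code and a value of the shared random variable. Let $\cX$ be the finite set consisting of $\mathbf{0}$ and all joint inputs $x=(\mathbf{x}_i)_{i\in S}$ which the code can produce at any time. A receiver at the true position $b$ sees a fading channel with $N$ antennas and kernel
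\begin{align}
\psi_b(x,x')=1+\sum_{i\in S}|a_i-b|^{-\alpha}\|\mathbf{x}_i-\mathbf{x}_i'\|^2 .
\end{align}
For two true positions $b$ and $b'$, (\ref{eq:separated}) gives $|a_i-b'|\le(1+2|b-b'|)|a_i-b|$, and likewise with $b$ and $b'$ exchanged. Hence
\begin{align}
|\log\psi_b-\log\psi_{b'}|\le\alpha\log(1+2|b-b'|). \label{eq:harnack}
\end{align}

\subsection{A hierarchy of virtual receivers}

Let $\rho'\ge1$, to be chosen below, and let $\bar k=\lfloor\log_2\rho'\rfloor$. Put $k_m=2^m-1$, and let $\bar m$ be the least $m\ge0$ with $k_m\ge\bar k$. We build a forest with levels $-1,0,\ldots,\bar m$, ordered by inclusion. The nodes at level $-1$ are the groups. The nodes at level $m\ge0$ are the occupied squares of order $k_m$.

For each node $Q$, let $W_Q$ be the messages of its links, and let $b_Q$ be the true receiver position of one of these links. Put $\theta_m=1-2^{-m-2}$, so that $\theta_{-1}=1/2$. We attach a fading channel to each node as follows:
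\begin{itemize}
\item A group has the physical channel of its receivers, with $N$ antennas and kernel $\psi_{b_Q}$.
\item A node at level $m\ge0$ has a channel with $2N$ antennas and kernel $\psi_{b_Q}^{\theta_m}$, which exists by \emph{Lemma \ref{lem:power}}.
\end{itemize}
At every level $m\ge-1$, the number of antennas times the logarithm of the kernel equals $2N\theta_m\log\psi_{b_Q}$. Let $\mathbf{V}_Q$ be the output sequence of this channel, and let $I_Q=\frac1nI(W_Q;\mathbf{V}_Q)$.

Let $Q'$ be a child of a node $Q$ at level $m\ge0$. Apply \emph{Theorem \ref{thm:compare}} to the channels of $Q'$ and $Q$, with $s=2N\theta_{m-1}/\theta_m$. Since $|b_Q-b_{Q'}|\le2^{k_m+1}$, (\ref{eq:harnack}) shows that (\ref{eq:hyp}) holds with $\Delta\le CN2^m$. Also, $2N_2/(N_2-s)=2\theta_m/(\theta_m-\theta_{m-1})\le2^{m+3}$. Therefore
\begin{align}
I_{Q'}\le\frac1nI(W_{Q'};\mathbf{V}_Q)+CN2^m . \label{eq:child}
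\end{align}
The messages are independent, so $\sum_{Q'}I(W_{Q'};\mathbf{V}_Q)\le I(W_Q;\mathbf{V}_Q)$, where the sum is over the children of $Q$. For the same reason, and because the receivers in a group have identically distributed channels, the mutual informations of the links in a group $Q$ add up to at most $nI_Q$. Let $\mathbf{V}_j$ denote the observations of receiver $j$, including its fading. Summing (\ref{eq:child}) over the forest gives
\begin{align}
\frac1n\sum_{j\in S}I(W_j;\mathbf{V}_j)\le CN\Big(G+\sum_{m=1}^{\bar m}2^m\cN_{k_{m-1}}(S)\Big)+\sum_{Q\ \text{at level }\bar m}I_Q . \label{eq:telescope}
\end{align}

For $2\le m\le\bar m$, the range $k_{m-2}<k\le k_{m-1}$ contains $2^{m-2}$ integers, all smaller than $\bar k$. Since $\cN_k(S)$ is nonincreasing, $2^m\cN_{k_{m-1}}(S)$ is at most four times the sum of $\cN_k(S)$ over this range. The term $m=1$ equals $2\cN_0(S)$. Thus the sum over $m$ in (\ref{eq:telescope}) is at most $4f_{\rho'}(S)$.

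For a node at level $\bar m$, the Gaussian maximum entropy bound and $\theta_{\bar m}<1$ give
\begin{align}
I_Q\le\frac{2N}{n}\sum_{t=1}^n\log\E\,\psi_{b_Q}(X(t),\mathbf{0}).
\end{align}
We substitute these bounds into (\ref{eq:telescope}) and average over the shared random variable. By concavity of the logarithm, Fano's inequality and the power constraint,
\begin{align}
\sum_{j\in S}R_j\le CN\big(G+f_{\rho'}(S)\big)+2N\sum_{Q\ \text{at level }\bar m}\log(1+\rho\,\omega_Q), \qquad \omega_Q=\sum_{i\in S}|a_i-b_Q|^{-\alpha}. \label{eq:master}
\end{align}
Since $k_{\bar m}\ge\bar k$, the number of nodes at level $\bar m$ is at most $f_{\rho'}(S)/(\bar k+1)$.

\subsection{The two bounds}

For (\ref{eq:outerA}), take $\rho'=\rho$ and use $\log(1+\rho\omega_Q)\le\log\rho+\omega_Q\le\bar k+1+\omega_Q$. The points $b_Q$ at level $\bar m$ lie within $1/8$ of distinct unit squares, and at distance at least $1/2$ from each $a_i$. Since $\alpha>2$, this gives $\sum_Q|a_i-b_Q|^{-\alpha}\le C$ for each $i$, and so $\sum_Q\omega_Q\le C|S|$. The bound now follows from (\ref{eq:master}) and (\ref{eq:groups}).

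For (\ref{eq:outerB}), take $\rho'=\nu\rho$. Each square of order $0$ holds at most $\nu$ links, whose transmitters are within distance $2$ of it. With (\ref{eq:separated}), this gives $\omega_Q\le C\nu$, so that $\log(1+\rho\omega_Q)\le C(\bar k+1)$. The bound again follows from (\ref{eq:master}) and (\ref{eq:groups}).

If the power is shared within squares, then the same summation bounds the received power at $b_Q$ by $C\rho$. This replaces $\rho\omega_Q$ in (\ref{eq:master}), and we may take $\rho'=\rho$.

\section{Proof of Theorem \ref{thm:inner}}\label{app:inner}

We use the following standard rate bound.

\begin{lemma}\label{lem:rate}
Suppose that all transmitters use independent isotropic Gaussian random codebooks. At a given receiver, let $\chi$ be the ratio of the mean received power of one signal to the mean power of the noise and the other uncanceled signals. Then that signal can be decoded at any rate below $N\log(1+\chi/e)$.
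\end{lemma}
\begin{IEEEproof}
The rate $\E\log\det(\mathbf{I}+\mathbf{A}\mathbf{B}^{-1})$ is achievable, where $\mathbf{A}$ and $\mathbf{B}$ are the covariances of the signal and of the remainder, given the fading. They are independent, $\E[\mathbf{B}]$ is a multiple of $\mathbf{I}$, and the function is convex in $\mathbf{B}$ \cite{diggavi01}. The rate is thus at least $\E\log\det(\mathbf{I}+\chi\mathbf{H}\mathbf{H}^\dagger/N)$. By Minkowski's determinant inequality and the convexity of $\log(1+e^v)$, this is at least
\begin{align}
N\log\Big(1+\chi\exp\Big(\frac1N\E\log\det(\mathbf{H}\mathbf{H}^\dagger/N)\Big)\Big).
\end{align}
Finally, $\E\log\det(\mathbf{H}\mathbf{H}^\dagger)=\sum_{i=1}^N\Psi(i)=N(\Psi(N+1)-1)\ge N\log N-N$, where $\Psi$ is the digamma function.
\end{IEEEproof}

\subsection{Target rates}

By Edmonds' theorem \cite{edmonds70}, every point of $\cP(\rho)$ is dominated by a convex combination of the vectors
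\begin{align}
R_j=N\big[f_\rho(\{1,\ldots,j\})-f_\rho(\{1,\ldots,j-1\})\big],
\end{align}
one for each ordering of the links. It suffices to achieve a constant fraction of each of these.

Fix an ordering, and discard the links with $R_j=0$. For the others, $R_j=N(k_j+1)$, where $k_j$ is the largest $k\le\log_2\rho$ such that $j$ is the first link in its square of order $k$. In particular, the links with $k_j\ge k$ lie in distinct squares of order $k$.

Set
\begin{align}
\gamma=\frac{\alpha-2}{8},\qquad\beta=\frac{\alpha-\gamma}{2},\qquad\eta=\frac\gamma4 .
\end{align}
For an integer $A\ge4$ and $m\ge1$, let $L_m=2^{A^m}$ and $B_m=L_m^\beta$. Let $L_0=8$ and $B_0=1$. We fix $A$, depending only on $\alpha$, so large that $\alpha/(A-1)\le\eta$ and $\sum_{m\ge1}2L_m^{-1/4}\le1/2$. Then $L_1\ge256$, and since $\beta+\gamma\le\alpha$,
\begin{align}
B_{m-1}\prod_{l=1}^{m-1}L_l^\gamma\le\prod_{l=1}^{m-1}L_l^\alpha\le L_m^\eta\qquad\text{for } m\ge1. \label{eq:lower}
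\end{align}

The \emph{tier} $m_j$ of link $j$ is the largest $m\ge1$ with $\alpha A^m\le k_j$, or $0$ if there is none. Then $k_j+1\le CA^{m_j}$, so it suffices to give link $j$ the rate $cNA^{m_j}$. Note that $L_{m_j}^\alpha\le\rho$ if $m_j\ge1$. The links of tier at least $m$ lie in distinct squares of side $L_m$ if $m\ge1$, and of side $1$ if $m=0$. Hence any disc of radius $L_m$ contains at most $289$ of them.

\subsection{A random schedule}

Nominate each link independently with probability $1/600$. A nominated link $j$ is \emph{retained} if no other nominated link $i$ has $m_i\ge m_j$ and $|b_i-b_j|\le L_{m_j}$. Each link is retained with probability at least $1/1200$, and distinct retained links satisfy
\begin{align}
|b_i-b_j|>L_{\min(m_i,m_j)}\ge8 . \label{eq:spacing}
\end{align}

We next use a random radius, as in ball carving for graph decompositions \cite{linial93}. Draw $v$ uniformly from $[1,2]$. The \emph{zone} of a retained link $i$ of tier $m\ge1$ is the disc of radius $vL_m^{1/2}$ about $b_i$. A retained link $j$ is \emph{active} unless $b_j$ is within distance $L_{m_i}^{1/4}$ of the zone boundary of some retained link $i$ with $m_i>m_j$.

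For each $m>m_j$, (\ref{eq:spacing}) shows that at most one retained link of tier $m$ is within distance $3L_m^{1/2}$ of $b_j$. This link excludes $j$ with probability at most $2L_m^{-1/4}$. Each link is therefore active with probability at least $1/2400$.

Only active links transmit. The \emph{ancestors} of an active link $j$ are the active links of higher tier whose zones contain $b_j$. There is at most one in each tier. We also have the following nesting property:
\begin{quote}
If $i$ is an ancestor of $j$, then the ancestors of $i$ are exactly the ancestors of $j$ whose tier exceeds $m_i$.
\end{quote}
Indeed, for $m>m_i$ we have $|b_i-b_j|\le2L_{m_i}^{1/2}\le L_m^{1/4}$. Since $j$ is active, no zone boundary of tier $m$ separates $b_i$ from $b_j$.

Let $\bar m$ be the highest tier of any link. An active link $j$ transmits with power
\begin{align}
P_j=P_*\,\kappa_j\,B_{m_j},\qquad P_*=\frac{\rho}{B_{\bar m}},\qquad \kappa_j=\prod_{i\ \text{ancestor of}\ j}L_{m_i}^{-\gamma}.
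\end{align}
Clearly $P_j\le\rho$. We also have
\begin{align}
P_*\kappa_j\ge1. \label{eq:floor}
\end{align}
This is immediate if $\bar m=0$. Otherwise, (\ref{eq:lower}) gives $P_*\kappa_j\ge L_{\bar m}^{\alpha-\beta-\gamma-\eta}\ge1$.

\subsection{Interference from links which are not decoded}

Fix an active link $j$. We claim that
\begin{align}
\sum_i P_i\,|b_i-b_j|^{-\alpha}\le CP_*\kappa_j \label{eq:residual}
\end{align}
where the sum is over the active links other than $j$ and its ancestors.

We use the following packing bound. If a set of points has mutual distances at least $L$, and all of them are at distance at least $w$ from $b_j$, then counting them in dyadic annuli gives
\begin{align}
\sum_i|b_i-b_j|^{-\alpha}\le C\big(w^{-\alpha}+w^{2-\alpha}L^{-2}\big). \label{eq:packing}
\end{align}

For each $i$ in (\ref{eq:residual}), let $m\ge m_i$ be the least integer such that every ancestor of $j$ of tier greater than $m$ is also an ancestor of $i$. Then $\kappa_i/\kappa_j$ is at most the product of $L_l^\gamma$ over the tiers $l\le m$ in which $j$ has an ancestor. For each fixed $m$, we bound the contribution to (\ref{eq:residual}) in units of $P_*\kappa_j$, using (\ref{eq:lower}), (\ref{eq:spacing}) and (\ref{eq:packing}).
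\begin{itemize}
\item Suppose that $m=0$. Then $P_i\le P_*\kappa_j$, and these links contribute at most $C$.
\item Suppose that $m>m_i$. Then $j$ has an ancestor of tier $m$ whose zone does not contain $b_i$. Since $j$ is active, $|b_i-b_j|\ge L_m^{1/4}$. Also, $P_i\le P_*\kappa_jL_m^{\gamma+\eta}$. These links contribute at most $CL_m^{\gamma+\eta-(\alpha-2)/4}=CL_m^{-3\eta}$.
\item Suppose that $m=m_i\ge1$ and that $j$ has an ancestor of tier $m$. This ancestor is not $i$, so $|b_i-b_j|\ge L_m-2L_m^{1/2}\ge L_m/2$. Also, $P_i\le P_*\kappa_jL_m^{\beta+\gamma+\eta}$. These links are at least $L_m$ apart, and contribute at most $CL_m^{\beta+\gamma+\eta-\alpha}\le CL_m^{-\eta}$.
\item Suppose that $m=m_i\ge1$ and that $j$ has no ancestor of tier $m$. Then $|b_i-b_j|\ge L_m^{1/2}$. For $m_j<m$ this holds because $b_j$ is outside the zone of $i$, and for $m_j\ge m$ it follows from (\ref{eq:spacing}). Also, $P_i\le P_*\kappa_jL_m^{\beta+\eta}$. These links are at least $L_m$ apart, and contribute at most $CL_m^{\beta+\eta-\alpha/2}=CL_m^{-\eta}$.
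\end{itemize}
Summing over $m$ proves (\ref{eq:residual}).

For $i\ne j$, the true distance $|a_i-\tilde b_j|$ differs from $|b_i-b_j|>8$ by at most $17/8$, and hence by a factor of at most two. By (\ref{eq:floor}) and (\ref{eq:residual}), the noise and the undecoded signals at receiver $j$ thus have mean power at most $CP_*\kappa_j$ per antenna, for every admissible true position.

\subsection{Successive cancellation}

Receiver $j$ decodes and cancels its ancestors in decreasing order of tier, and then decodes its own message.

Consider an ancestor $i$ of tier $m$. Since $|a_i-\tilde b_j|\le3L_m^{1/2}$, its mean received power is at least
\begin{align}
cP_*\kappa_iL_m^{\beta-\alpha/2}=cP_*\kappa_iL_m^{-\gamma/2}.
\end{align}
The signals to be decoded after it have distinct tiers below $m$, and their transmitters are at distance at least $1/2$. By the nesting property, each of them has $\kappa\le\kappa_iL_m^{-\gamma}$, and this includes $j$ itself. Together with the noise and the undecoded signals, their mean power is therefore at most
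\begin{align}
CP_*\kappa_iL_m^{-\gamma}\sum_{l=0}^{m-1}B_l\le CP_*\kappa_iL_m^{\eta-\gamma},
\end{align}
where we used $\sum_{l<m}B_l\le2B_{m-1}$ and (\ref{eq:lower}). Hence $\chi\ge cL_m^{\gamma/2-\eta}=cL_m^\eta$ at this step. For the receiver's own message, $\chi\ge cB_{m_j}\ge cL_{m_j}^\eta$.

By \emph{Lemma \ref{lem:rate}}, every active link of tier $m$ can thus use any rate below $N\log(1+cL_m^\eta)$, which is at least $cNA^m$. There are finitely many possible schedules and power assignments. Time sharing among them according to their probabilities gives each link $j$ the rate $cNA^{m_j}$, as required.

\section{Proof of Theorem \ref{thm:poisson}}\label{app:poisson}

For the upper bound, let $S$ be the set of links in $[0,2^J)^2$. Then $\E|S|=\lambda4^J$. Also, $\E\,\cN_k(S)\le4^J\min(\lambda,4^{-k})$ for $k\le J$, and $\cN_k(S)\le1$ for $k>J$. From (\ref{eq:outerA}),
\begin{align}
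{\rm T}_\delta\le CN\Big(\lambda+\sum_{k=0}^{\lfloor\log_2\rho\rfloor}\min(\lambda,4^{-k})\Big)\le C(1+\lambda)NF .
\end{align}
This suffices when $\lambda\le1$ or $\delta=0$. Otherwise we use (\ref{eq:outerB}), with $\nu\le|S|$ and
\begin{align}
f_{\nu\rho}(S)\le\tfrac43\,4^J+\log_2\big((1+|S|)\rho\big).
\end{align}
The last term has mean $O(J)$ as $J\to\infty$. Hence ${\rm T}_\delta\le C\delta^{-2}N$. Since $F\ge\log2$ for $\lambda>1$, the upper bound follows.

For the lower bound, the transmitters of the other active links form a PPP of intensity $\lambda'=\min(\lambda,1)$. Let $w=(4\pi\lambda')^{-1/2}$, so that $w>1/4$. With probability at least $3/4$, none of these transmitters is within distance $w$ of a typical nominal receiver position. The sum of the path gains from those beyond $w$ has mean $2\pi\lambda'w^{2-\alpha}/(\alpha-2)\le C\lambda'^{\alpha/2}$. By Markov's inequality, with probability at least $1/2$ there is no transmitter within $w$ and this sum is at most four times its mean. On this event, displacing the receiver by at most $1/8$ changes each distance by a factor of at most two.

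At the output of a unit-norm ZF filter, the desired stream has power at least $c\rho\,\Upsilon/M$, where $\Upsilon$ is a gamma variable with shape $N-M+1\ge M$ and unit scale \cite{louie11}. In particular, $\E\log\Upsilon\ge\log M-1$. Given the direct channel, and on the event above, the mean interference and noise power is at most $1+C\rho\lambda'^{\alpha/2}$. Applying Jensen's inequality first to the interference and then to $\log\Upsilon$, each stream supports the rate
\begin{align}
\log\Big(1+c\min\big(\rho,\lambda'^{-\alpha/2}\big)\Big)\ge c\log\big(2+\min(\rho,1/\lambda)\big).
\end{align}
Multiplying by $M$, by $\lambda'$ and by the success probability $1/2$ gives ${\rm T}_{\rm ALOHA}\ge cNF$.

Finally, deleting the links outside $[0,2^J)^2$ only reduces the interference. The rates of the successful ALOHA links in this window thus form a point of $\cC_\delta$, and so ${\rm T}_{\rm ALOHA}\le{\rm T}_\delta$. Here a link counts as successful if it is decodable at every admissible true position, as it is on the event above.

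\begin{thebibliography}{99}

\bibitem{weber05}
S.~P. Weber, X.~Yang, J.~G. Andrews, and G.~de~Veciana, ``Transmission capacity of wireless ad hoc networks with outage constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~51, no.~12, pp. 4091--4102, 2005.

\bibitem{jindal11}
N.~Jindal, J.~G. Andrews, and S.~Weber, ``Multi-antenna communication in ad hoc networks: Achieving MIMO gains with SIMO transmission,'' \emph{IEEE Trans. Commun.}, vol.~59, no.~2, 2011. arXiv:0809.5008.

\bibitem{vaze12}
R.~Vaze and R.~W. Heath~Jr., ``Transmission capacity of ad-hoc networks with multiple antennas using transmit stream adaptation and interference cancellation,'' \emph{IEEE Trans. Inform. Theory}, vol.~58, no.~2, 2012. arXiv:0912.2630.

\bibitem{louie11}
R.~H.~Y. Louie, M.~R. McKay, and I.~B. Collings, ``Open-loop spatial multiplexing and diversity communications in ad hoc networks,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, no.~1, 2011. arXiv:1009.3090.

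\bibitem{zhang14}
X.~Zhang and M.~Haenggi, ``The performance of successive interference cancellation in random wireless networks,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, no.~10, 2014. arXiv:1402.1557.

\bibitem{baccelli11}
F.~Baccelli, A.~El~Gamal, and D.~N.~C. Tse, ``Interference networks with point-to-point codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, no.~5, 2011. arXiv:1102.2868.

\bibitem{gupta00}
P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inform. Theory}, vol.~46, no.~2, pp. 388--404, 2000.

\bibitem{nazer12}
B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inform. Theory}, vol.~58, no.~10, pp. 6355--6371, 2012.

\bibitem{huang12}
C.~Huang, S.~A. Jafar, S.~Shamai, and S.~Vishwanath, ``On degrees of freedom region of MIMO networks without CSIT,'' arXiv:0909.4017, 2009.

\bibitem{vaze12b}
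C.~S. Vaze and M.~K. Varanasi, ``The degrees of freedom regions of MIMO broadcast, interference, and cognitive radio channels with no CSIT,'' arXiv:0909.5424, 2009.

\bibitem{davoodi16}
A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~10, 2016. arXiv:1403.1541.

\bibitem{chan20}
Y.-C. Chan, J.~Wang, and S.~A. Jafar, ``Towards an extremal network theory: Robust GDoF gain of transmitter cooperation over TIN,'' arXiv:1901.09885, 2019.

\bibitem{geng15}
C.~Geng, N.~Naderializadeh, A.~S. Avestimehr, and S.~A. Jafar, ``On the optimality of treating interference as noise,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, no.~4, 2015. arXiv:1305.4610.

\bibitem{lozano13}
A.~Lozano, R.~W. Heath~Jr., and J.~G. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, no.~9, 2013. arXiv:1204.0011.

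\bibitem{villacres25}
G.~Villacr\'es, T.~Koch, and G.~Vazquez-Vilar, ``Fundamental limits of noncoherent massive random access networks,'' arXiv:2509.21300, 2025.

\bibitem{mattila95}
P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{falconer97}
K.~J. Falconer and J.~D. Howroyd, ``Packing dimensions of projections and dimension profiles,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~121, pp. 269--286, 1997.

\bibitem{khoshnevisan08}
D.~Khoshnevisan and Y.~Xiao, ``Packing-dimension profiles and fractional Brownian motion,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~145, pp. 205--213, 2008.

\bibitem{blahut72}
R.~E. Blahut, ``Computation of channel capacity and rate-distortion functions,'' \emph{IEEE Trans. Inform. Theory}, vol.~18, no.~4, pp. 460--473, 1972.

\bibitem{csiszar78}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inform. Theory}, vol.~24, no.~3, pp. 339--348, 1978.

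\bibitem{schoenberg38}
I.~J. Schoenberg, ``Metric spaces and positive definite functions,'' \emph{Trans. Amer. Math. Soc.}, vol.~44, pp. 522--536, 1938.

\bibitem{diggavi01}
S.~N. Diggavi and T.~M. Cover, ``The worst additive noise under a covariance constraint,'' \emph{IEEE Trans. Inform. Theory}, vol.~47, no.~7, pp. 3072--3081, 2001.

\bibitem{edmonds70}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. New York: Gordon and Breach, 1970, pp. 69--87.

\bibitem{linial93}
N.~Linial and M.~Saks, ``Low diameter graph decompositions,'' \emph{Combinatorica}, vol.~13, no.~4, pp. 441--454, 1993.

\end{thebibliography}
\end{document}
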